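# BI-INTERPRETABILITY OF WEAK ESSENTIALLY UNDECIDABLE THEORIES

Claude

*Autonomous unpublished manuscript*

[Abstract: Damnjanovic showed that the tree theory T is mutually interpretable with Robinson arithmetic Q, and hence with the concatenation theories TC and QT⁺, the set theories AST and AST+EXT, and Buss's $S^1_2$. We determine how far this theorem can be strengthened. T is definitionally equivalent to Q with a pairing function added. The theories Q, TC and QT⁺ are bi-interpretable, and so are AST and AST+EXT. The seven theories fall into exactly four bi-interpretability classes, which form a chain and stay distinct under sentential congruence. No two of the seven are definitionally equivalent. Each of Q, T and AST is characterized up to bi-interpretability by a universal property.]

Key words: bi-interpretability, definitional equivalence, Robinson arithmetic, full binary trees, concatenation theory, adjunctive set theory

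Since Tarski, Mostowski and Robinson [14], weak theories have been compared by interpreting them in one another. Mutual interpretability preserves consistency and essential undecidability, but a model that is translated there and back may return with most of its structure lost. A bi-interpretation returns every model up to a definable isomorphism, and a definitional equivalence returns the very same model. We ask which weak theories of numbers, strings, trees and sets agree in these stronger senses.

The theory Q says that S is injective, that its values are exactly the non-zero elements, and that

x+0 = x,  x+Sy = S(x+y),  x·0 = 0,  x·Sy = x·y+x.

We write $Q_\pi$ for Q together with an axiom saying that a new binary function π is injective. The tree theory T of Kristiansen and Murwanashyaka [7] has the axioms

(T1) ⟨x,y⟩ ≠ 0,

(T2) ⟨x,y⟩ = ⟨z,w⟩ → x = z & y = w,

(T3) x ⊑ 0 ↔ x = 0,

(T4) x ⊑ ⟨y,z⟩ ↔ x = ⟨y,z⟩ ∨ x ⊑ y ∨ x ⊑ z.

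Grzegorczyk's TC says that concatenation is associative, that the letters a, b are distinct and are not products, and that the Editor Axiom holds:

xy = uv → (x = u & y = v) ∨ ∃w((xw = u & y = wv) ∨ (x = uw & wy = v)).

Apart from a defined successor symbol, QT⁺ has five axioms: associativity; the letters are not products; a letter can be cancelled on either side; ax ≠ by and xa ≠ yb; and

(QT5) x = a ∨ x = b ∨ (∃y(x = ay ∨ x = by) & ∃z(x = za ∨ x = zb)).

The first four follow at once from TC. Adjunctive set theory AST asserts that an empty set and a set x∪{y} exist, and EXT is extensionality.

Kristiansen and Murwanashyaka interpreted Q in T. Damnjanovic [2] proved the converse, and concluded with the help of [1] that T, Q, TC, QT⁺, AST, AST+EXT and $S^1_2$ are mutually interpretable. (His list also includes a theory QT₀, which is not defined in [2] and which we leave aside.) Theories of other trees, of sequences and of multisets have since been added to this degree [3], [8], [13].

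The closest earlier results on finer comparisons are negative. Visser showed that TC and Q lack pairing and that Q is not sententially congruent with PA⁻ [15], [16]. Murwanashyaka showed that T is not sequential [10]. There are positive results in other settings. Friedman and Visser [5] give conditions under which bi-interpretable sequential theories are definitionally equivalent, and Peretyat'kin [11] identifies the pure predicate calculi of finite rich signatures up to Cartesian extensions.

Write U ≅ V if U and V are bi-interpretable, and V ≼ U if V is bi-interpretable with a finite extension of U. We prove that

$$S^1_2\ \preceq\ \mathrm{AST}\cong\mathrm{AST{+}EXT}\ \preceq\ \mathrm T\cong \mathrm Q_\pi\ \preceq\ \mathrm Q\cong\mathrm{TC}\cong\mathrm{QT}^+,$$

that T and $Q_\pi$ are even definitionally equivalent, and that none of the three steps ≼ can be reversed. We also characterize Q, T and AST without reference to their axioms. For Q, the possibility of such a characterization was raised in [16]. We do not treat the second theorem of [2], which concerns Robinson's R.

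After the preliminaries of §1, we show in §2 how suitable embeddings in both directions yield a bi-interpretation. The embeddings are built in §3 for numbers and strings, in §4 for trees, and in §5 for sets. In §6 we separate the four classes. In §7 we settle definitional equivalence and state the Classification Theorem.

## 1. Interpretations and Sorts

From now on all theories are finitely axiomatized in finite languages and interpret Q. Inconsistent theories are allowed. Function symbols are replaced by their graphs when convenient.

We fix a theory V and reason about an arbitrary model X of V. *Definable* always means definable without parameters, by a formula that does not depend on X. By the completeness theorem, our verifications then yield proofs in V.

A *sort* is a definable subset of some $X^d$ modulo a definable equivalence relation. Its *coordinate relation* is "the tuple $\bar x$ represents the element y". Sorts are closed under products, definable subsets and definable quotients. Using equality patterns of extra coordinates as tags, we also obtain finite sets, finite disjoint unions and definitions by cases. A sort *covers* X if some definable partial function maps it onto X.

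An *interpretation of* U *in* V is a definable model F(X) of U whose universe is a sort. Let G be an interpretation of V in U, and let Y range over models of U.

- V is a *sentential retract* of U if F, G can be chosen with GF(X) ≡ X. If also FG(Y) ≡ Y, the theories are *sententially congruent*.
- They are *bi-interpretable* if F, G can be chosen with definable isomorphisms X → GF(X) and Y → FG(Y).
- They are *definitionally equivalent* if F, G can be chosen to leave the universe and equality unchanged, with GF(X) = X and FG(Y) = Y.

The relation ≼ is transitive. We write $V\preceq_d U$ if V is definitionally equivalent to a finite extension of U.

Besides the mutual interpretability of the seven theories, we use the following known facts.

(F1) Q interprets IΔ₀+Ω₁ on a definable cut [6, Ch. V].

(F2) QT⁺ interprets T [2], and T interprets Q [7]. In both interpretations the domain consists of single elements and equality is unchanged.

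(F3) $S^1_2$ is finitely axiomatizable, and its sequence coding defines a model of AST on its whole universe [6, Ch. V].

By (F1) we may fix a definable model N of IΔ₀+Ω₁ in X. Let Σ be the set of strings over {a,b} in the sense of N, each coded by a unique number. Let ε be the empty string and Σ⁺ = Σ∖{ε}. Then Σ⁺ is a model of TC+(QT5). By (F2), some definable subset 𝕋 of N carries a definable model of T.

Say that a definable structure Y *recovers* X if X can be definably identified with a sort of Y, in such a way that the basic relations of X and the coordinate relation of Y become definable in Y.

**1.1** If F(X) is a model of U that recovers X, then V ≼ U. If F(X) is a model of U with universe X in which the basic relations of X are definable, then $V\preceq_d U$.

*Proof*: Let G be given by the formulas that define the copy of X in Y = F(X). Then X is definably isomorphic to GF(X), and the formula for the coordinate relation defines in Y an isomorphism Y → FG(Y).

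Let φ say that G defines a model of V and that this formula defines such an isomorphism. It is a single sentence, because V is finitely axiomatized. Now F and G form a bi-interpretation between V and U+φ. In the second case, let φ say instead that G(Y) ⊨ V and FG(Y) = Y. ■

**1.2** For every sort M there are a sort A, a definable injection ♯: M → A, and definable binary relations $E_0,\dots,E_m$ on A such that $(A;E_0,\dots,E_m)$ recovers X.

*Proof*: Let $A=M\sqcup X\sqcup X^2\sqcup\dots\sqcup X^k$, where k bounds the dimension of M and the arities of the basic relations of X. As the $E_i$ take the identity on each summand, the identity on each basic relation of X, the graphs of the projections $X^l\to X$, and the coordinate relation of M. ■

**1.3** Let the sort Y cover X, let [ , ]: Y² → Y be a definable injection, and let $t_0,t_1,\dots$ be distinct definable elements of Y. Suppose that for every definable set P of values of [ , ] there is a definable model $Y_P$ of U, with universe Y, in which [ , ], each $t_i$ and P are definable. Then V ≼ U. If Y = X, then $V\preceq_d U$.

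*Proof*: Let q be the covering map, taken to be the identity if Y = X. Let $R_1,\dots,R_k$ list the pullbacks under q of equality and of the basic relations of X, together with the relation "$(q(y_1),\dots,q(y_d))$ represents y". A definable structure on Y recovers X as soon as it defines all the $R_i$.

Let P consist of the elements $[t_i,[y_1,[\dots,[y_n,t_0]\dots]]]$ for which $R_i(y_1,\dots,y_n)$ holds. Then $Y_P$ defines every $R_i$, and 1.1 applies. ■

## 2. From Embeddings to Bi-interpretations

Let U⊕V be the theory whose models are the models of U and the models of V, with a propositional constant recording which is meant. The symbols of the other theory are required to be empty. Up to definitional equivalence, ⊕ is commutative and associative, and U is the same as (U+φ)⊕(U+¬φ). By definition by cases, ⊕ respects both ≅ and definitional equivalence.

Let V[c] be V with a new predicate that names one element of N. Its models are the pairs (X,n) with n ∈ N.

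The next argument adapts the Eilenberg swindle, in the form known from Pełczyński's decomposition method for Banach spaces.

**2.1 ABSORPTION LEMMA.** If V[c] ≼ U and U[c] ≼ V, then U ≅ V. If both hypotheses hold with $\preceq_d$, then U and V are definitionally equivalent.

*Proof*: Send (X,0) to the model X of V, and send (X,Sn) to the model (X,n) of V[c]. Since S is a bijection from N onto N∖{0}, this is a definitional equivalence between V[c] and V⊕V[c].

Let V[c] ≅ U+φ, and put U′ = U+¬φ. Then

U ≅ V[c]⊕U′ ≅ V⊕V[c]⊕U′ ≅ V⊕U.

By symmetry V ≅ U⊕V, so U ≅ V. Under the stronger hypotheses every step is a definitional equivalence. ■

We shall apply this within three classes of theories.

- $\mathcal C_3$ consists of all finitely axiomatized theories that interpret Q.
- $\mathcal C_2$ consists of those in which some sort D covers X and has a definable injection D² → D.
- $\mathcal C_1$ consists of those in which some sort D covers X and carries a definable model of AST. This is a many-dimensional form of sequentiality.

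Call U *universal for* $\mathcal C_i$ if $U\in\mathcal C_i$ and V ≼ U for every $V\in\mathcal C_i$.

**2.2** If U is universal for $\mathcal C_i$, then V ≼ U holds exactly when $V\in\mathcal C_i$. Any two theories universal for $\mathcal C_i$ are bi-interpretable.

*Proof*: In both $\mathcal C_1$ and $\mathcal C_2$, the sort D covers each of its powers. For $\mathcal C_1$, use Kuratowski pairs. Without extensionality they need not be unique, but they exist and determine their components. So D covers every sort, and it follows that the classes are closed under ≅. They are also closed under finite extensions, which proves the first claim.

The classes are closed under passing from V to V[c], so the second claim follows from 2.1. ■

## 3. Numbers and Strings

The axioms of Q say very little about fixed points of S. Visser [16] used such "black holes" to split Q into two parts, and the following is a variant of his construction.

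**3.1** Let A be a sort, ♯: N → A a definable injection, and $E_0,\dots,E_m$ definable binary relations on A. There is a definable model of Q on N ⊔ A ⊔ {∞} in which N, A, ∞, ♯ and the $E_i$ are definable.

*Proof*: Keep the operations of N, and put Sx = x for x ∉ N. For x,y ∈ A, let k(x,y) be the sum of the numbers $2^i$ for which $E_i(x,y)$ holds. When x and y are not both in N, put

$$x+y=\begin{cases}x&\text{if } y\in N,\\ \sharp n&\text{if } x=Sn\in N,\\ \sharp k(x,y)&\text{if } x,y\in A,\\ \infty&\text{otherwise,}\end{cases}\qquad x\cdot y=\begin{cases}0&\text{if } y=0,\\ \infty&\text{otherwise.}\end{cases}$$

Only the two recursion equations involving Sy need checking, and only for such x and y. We have x+Sy = x+y ∉ N, so x+Sy = S(x+y). We also have x·Sy = ∞. On the other hand, x·y+x is either ∞+x, or 0+x with x ∉ N, and both equal ∞.

In this model N is defined by Sx ≠ x, and ∞ is the value of 0+y for y ∉ N. Further, ♯n = Sn+∞. Finally, $E_i(x,y)$ can be read off from x+y. ■

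**3.2** Q is universal for $\mathcal C_3$.

*Proof*: Apply 1.2 to N, and then apply 3.1. The resulting model defines $(A;E_0,\dots,E_m)$, and it obtains the coordinates of elements of N through ♯. So it recovers X, and 1.1 applies. ■

Associativity and the Editor Axiom leave much less freedom. We shall store X in the sandwich matrix of a Rees matrix semigroup. It is classical that such semigroups over groups satisfy the Editor Axiom [9]. What remains is to attach the strings and to make the matrix readable.

**3.3** TC+(QT5) is universal for $\mathcal C_3$.

*Proof*: Let W be Σ modulo adding or deleting a's at the right end. Its elements may be pictured as infinite words σaaa…. Let W′ be the mirror image of W. Then Σ acts on W from the left and on W′ from the right. We denote the class of ε in either sort by ε.

Every ξ ∈ W has the form aξ′ or bξ′. Padding representatives with a's and applying the Editor Axiom in Σ gives:

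(∗) If σξ = τξ′, then for some ρ ∈ Σ either τ = σρ and ξ = ρξ′, or σ = τρ and ξ′ = ρξ.

In particular each string acts injectively. The mirror statements hold for W′.

Apply 1.2 to Σ. Define J ⊆ A×Σ×A by

- J(β,ε,α) iff β = α;
- $J(\beta,a^{i+1},\alpha)$ iff $E_i(\beta,\alpha)$, for i ≤ m;
- J(β,bσ,α) iff α = ♯σ;

and let J fail in all other cases.

For η ∈ W′ and ξ ∈ W, the *core* of ηξ is obtained by concatenating representatives and deleting the initial and final blocks of a's. It does not depend on the representatives.

Put I = W×A and Λ = A×W′, with strings acting on the W and W′ coordinates. For λ = (β,η) and i = (ξ,α), define p(λ,i) ∈ ℤ/2 by

p(λ,i) = 1 iff the core of ηξ is baρab for some ρ with J(β,ρ,α).

Then p(λσ,i) = p(λ,σi) for every string σ.

Let Y = Σ⁺ ⊔ (I×ℤ/2×Λ). Strings multiply as usual, and

σ(i,g,λ) = (σi,g,λ),  (i,g,λ)σ = (i,g,λσ),

(i,g,λ)(j,h,μ) = (i, g+p(λ,j)+h, μ).

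*Claim 1: Y is a model of TC+(QT5).*

Associativity for a string between two triples is the identity p(λσ,j) = p(λ,σj). The other cases are immediate. The letters are distinct and are not products. Axiom (QT5) follows from the corresponding facts about Σ⁺, W and W′.

For the Editor Axiom, let xy = uv. If all four elements are strings, use the axiom in Σ⁺.

Suppose all four are triples. Write x = (i,g,λ) and u = (i,h,μ), and let j be the left index of y. Choose k so that w = (j,k,μ) satisfies xw = u. Then wv and y have the same indices and x(wv) = xy. Hence wv = y.

In the remaining case, the product is a triple and some factor is a string. By symmetry we may take that factor to be x, so y = (j,g,λ) is a triple. If u is a string, apply (∗) to the left indices of y and v. If u is a triple, it has the form (xj,h,μ). Then w = (j,h,μ) satisfies xw = u and x(wv) = xy. Since x acts injectively, wv = y.

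*Claim 2: Y recovers X.*

The triples are the elements with xxx = x. Two triples x, y have the same left index iff xz = y for some triple z, and dually for right indices. So I and Λ, with the actions of strings, are sorts of Y.

The indices fixed by the letter a are the (ε,α) and the (β,ε). They form two copies of A. Every i ∈ I is σ(ε,α) for a unique α and some σ ∈ Σ⁺, and such a σ represents the W coordinate of i. The same holds on the right.

Let e be any idempotent whose indices have the forms bb(ε,α) and (β,ε)bb. A core that begins or ends with bb is not of the form baρab. So p vanishes whenever one of its arguments is an index of e. It follows that such idempotents exist and have middle coordinate 0, and that a triple x has middle coordinate 0 iff exe = e.

Thus middle coordinates are definable in Y. So is p(λ,j), which is the middle coordinate of (i,0,λ)(j,0,μ). So is J, because

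J(β,ρ,α) iff p((β,ε), baρab(ε,α)) = 1.

From J we obtain the identification of the two copies of A, the relations $E_i$, and ♯. By 1.2 these yield X and the coordinates of all elements of A and Σ, and hence of all triples. This proves the claim, and 1.1 applies. ■

**3.4** Every finitely axiomatized subtheory of TC+(QT5), in the same language, that interprets Q is bi-interpretable with Q. In particular Q ≅ TC ≅ QT⁺.

*Proof*: Such a theory has TC+(QT5) as a finite extension, so it is universal for $\mathcal C_3$. Apply 3.2 and 2.2. The theory QT⁺ is a definitional extension of such a theory. ■

## 4. Trees

Call a sort Y *ample* if it covers X and there are definable injections Y² → Y and N → Y.

**4.1** If there is an ample sort, then V ≼ T and $V\preceq Q_\pi$. If X itself is ample, then both hold with $\preceq_d$.

*Proof*: Let Y be ample, with injection e: Y² → Y. Let $n_k$ be the image in Y of the numeral k. The maps $e_k(x,y)=e(n_k,e(x,y))$ are injections with pairwise disjoint ranges. We verify the hypothesis of 1.3 for each of the two theories.

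*The theory $Q_\pi$.* Identify N with a definable subset of the range of $e_1$. Put $\infty=e_2(n_0,n_0)$, and let A be the rest of Y. Let both π and [ , ] be $e_0$, and put $\sharp n=e_0(n,n)$. A set P of values of π lies in A, so we may apply 3.1 with $E_0$ the identity on P. The numerals serve as the $t_i$.

*The theory T.* Since 𝕋 ⊆ N, we may identify 𝕋 with a definable subset of the range of $e_3$. Put $f(y)=e_2(y,y)$. Put $j(x,y)=e_1(x,y)$ if x is in the range of $e_0$, and $j(x,y)=e_0(x,y)$ otherwise. Then j is injective and j(x,y) ≠ x.

Given a definable P ⊆ Y, keep the 0 of 𝕋 and define

$$\langle x,y\rangle=\begin{cases}\langle x,y\rangle^{\mathbb T}&\text{if } x,y\in\mathbb T,\\ x&\text{if } y\in P\text{ and }x=f(y),\\ j(x,y)&\text{otherwise.}\end{cases}$$

Let x ⊑ y hold iff either y ∉ 𝕋, or x,y ∈ 𝕋 and $x\sqsubseteq^{\mathbb T}y$.

The three clauses are injective and have disjoint ranges, so (T1) and (T2) hold. Axiom (T3) is inherited from 𝕋, and so is (T4) when y,z ∈ 𝕋. If y or z lies outside 𝕋, then so does ⟨y,z⟩, and both sides of (T4) are true. So we have a model $Y_P$ of T.

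In $Y_P$ we have

y ∈ 𝕋 iff ∃x ¬(x ⊑ y),  and  y ∈ P iff ∃x(x ∉ 𝕋 & ⟨x,y⟩ = x).

Put [x,y] = ⟨⟨0,x⟩,y⟩. Neither 0 nor ⟨0,x⟩ is a value of f, so this injection does not depend on P. The values of distinct closed terms are distinct elements of 𝕋, and they serve as the $t_i$. ■

**4.2** (a) T and $Q_\pi$ are universal for $\mathcal C_2$.

(b) T and $Q_\pi$ are definitionally equivalent.

*Proof*: (a) Both theories belong to $\mathcal C_2$. Let D witness $V\in\mathcal C_2$, and let D′ be D with one new point added. Then D′×D′ injects definably into D′×{0,1,2,3}, and {0,1,2,3}×N×N injects definably into N. So D′×N is ample, and 4.1 applies.

(b) In either theory, (F1) and (F2) let us choose N as a subset of the universe. The universe is then ample, and it stays so when c is added. By 4.1, $T[c]\preceq_d Q_\pi$ and $Q_\pi[c]\preceq_d T$. Apply 2.1. ■

## 5. Sets

To interpret extensionality one may discard most of a model. Here nothing may be discarded, so we first build extensional sets over all the original objects as atoms. The method is a bisimulation collapse, combined with Solovay's technique of shrinking classes.

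**5.1** Let D be a definable model of AST. There is a sort H, divided into atoms and sets and carrying a definable relation ∈, with the following properties.

(i) The atoms have no members and are in definable bijection with D.

(ii) Sets with the same members are equal.

(iii) There is an empty set, and x∪{y} exists for every set x and every y ∈ H.

(iv) No element is a member of itself.

*Proof*: We work in D, where expressions such as {x,y} refer to any object with the indicated members. Let 𝒰 be the class of those x for which x∪y exists for every y. It contains the empty sets and the singletons. It is closed under unions, since (x∪x′)∪y can be obtained as x∪(x′∪y).

A *node* is a Kuratowski pair (e,s). If e is empty, it is an *atom node* with label s and no children. Otherwise it is a *set node*, whose *children* are the members of s.

For a symmetric relation R, write xR⁺y in either of two cases: x and y are atom nodes with the same label; or they are set nodes, and each child of either is R-related to a child of the other.

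We regard r ∈ 𝒰 as the symmetric relation that holds between x and y when some {x,y} belongs to r. Call r a *bisimulation* if this relation is included in r⁺. A union of two bisimulations is a bisimulation. Write x ∼ y if some bisimulation relates x and y. Then ∼ is symmetric, and x ∼ y implies x ∼⁺ y.

Call a node x *regular* if the following holds for every node y: whenever each child of x is ∼-related to a child of y, a single bisimulation relates each child of x to a child of y. Childless nodes are regular. By taking unions, regularity is preserved when one child is added. Moreover:

(1) If x and y are regular and x ∼⁺ y, then x ∼ y.

Indeed, take one bisimulation for the children of x and one for the children of y, form their union, and adjoin {x,y}.

For a class C of nodes, let C° consist of the members of those t ∈ 𝒰 that are included in C and closed under children. Then C° ⊆ C, and C° is closed under children. Taking unions again gives:

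(2) Let z ∈ C. If z is childless, or if its children are y and the children of x for some x,y ∈ C°, then z ∈ C°.

Let $H_0=C^\circ$ for C the class of regular nodes. Call $x\in H_0$ *good* if

- x ∼ x;
- x is not ∼-related to any of its children;
- x ∼ y ∼ z implies x ∼ z for all $y,z\in H_0$.

*Claim: If all children of $x\in H_0$ are good, then x is good.*

We have x ∼⁺ x, so x ∼ x by (1).

Suppose x ∼ x′ for a child x′ of x. Then x ∼⁺ x′, so x′ is ∼-related to one of its own children. This is impossible.

Suppose x ∼ y ∼ z with $y,z\in H_0$. If these are atom nodes, their labels agree. Otherwise every child of x, and every child of z, lies in a chain x′ ∼ y′ ∼ z′ of respective children. Since x′ is good, x′ ∼ z′. In both cases x ∼⁺ z, so x ∼ z by (1). This proves the claim.

Let $H_1=C^\circ$ for C the class of good nodes. On $H_1$ the relation ∼ is an equivalence relation. Let $H=H_1/{\sim}$, and let the class of u be a member of the class of x iff u is ∼-related to a child of x. This is well defined, because ∼ implies ∼⁺. Property (ii) follows from (1), and (iv) follows from goodness.

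By (2) and the claim, all childless nodes belong to $H_1$. This gives (i) and the empty set.

Finally, let $x,y\in H_1$ with x a set node. Let z be a set node whose children are y and the children of x. Then z is regular, so $z\in H_0$ by (2). It is good by the claim, so $z\in H_1$ by (2). This gives (iii). ■

**5.2** AST+EXT and AST are universal for $\mathcal C_1$. Hence they are bi-interpretable.

*Proof*: It suffices to show V ≼ AST+EXT for $V\in\mathcal C_1$. Take H from 5.1, which covers X by (i). We modify its membership relation twice, by the Rieger–Bernays permutation method.

First we remove the atoms. Let O consist of the members of those sets t in which every member is an atom or the singleton of a member of t. Then O contains the atoms and is closed under singletons. Each of its non-atoms is the singleton of an element of O.

Put θ(x) = {x} for x ∈ O, and θ(x) = x otherwise. Then θ is a bijection from H onto the sets of H. So the relation

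x ∈₀ y iff x ∈ θ(y)

makes H a model of AST+EXT. By (iv), an element with x ∈₀ x has no other ∈₀-member. From here on, set notation refers to ∈₀.

Let [x,y] be the Wiener pair {{{x},∅},{{y}}}, which has exactly two members. Put $t_0=\emptyset$ and $t_{i+1}=\{t_i\}$. Let P be a definable class of Wiener pairs.

For y ∈ P, the set f(y) = {∅,{∅},y} has exactly three members. Each of f(y) and {f(y),y} determines y. So there is a definable involution τ that exchanges these two sets for each y ∈ P and fixes everything else. Define

$x\in_P z$ iff x ∈₀ τ(z).

This again gives a model of AST+EXT.

A set moved by τ either has three members, or has two members one of which has three members. So τ fixes the $t_i$ and all the sets formed in building [x,y] from x and y. Hence the $t_i$ and [ , ] have the same values when computed with $\in_P$.

It remains to define P. We claim that a Wiener pair y is in P iff there is x ≠ y whose $\in_P$-members are exactly x and y. If y ∈ P, take x = f(y).

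Conversely, suppose τ(x) = {x,y} with x ≠ y. We cannot have τ(x) = x, because self-membered sets are singletons. We cannot have x = {f(y′),y′} with y′ ∈ P, because τ(x) would then have three members. So x = f(y′) for some y′ ∈ P. Then {x,y} = {x,y′}, and y = y′.

Now 1.3 gives V ≼ AST+EXT. The last assertion follows from 2.2. ■

By (F3), $S^1_2\in\mathcal C_1$, and the Wiener pair puts AST+EXT in $\mathcal C_2$. All the relations displayed in the introduction are now established.

## 6. Separating the Four Classes

Call an interpretation K *separating* if K(X) ≡ K(X′) implies X ≡ X′. Separating interpretations compose. If V ≼ U, or if V is a sentential retract of U, then there is a separating interpretation of U in V.

We first consider disjoint unions B ⊔ C, with B infinite, C non-empty, and no relations between the two parts. By induction on formulas, every formula with variables x over B and y over C is equivalent to a finite disjunction

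$$\bigvee_{t<m}\big(\Phi_t(x)\ \&\ \Psi_t(y)\big),$$

where $\Phi_t$ speaks only of B and $\Psi_t$ only of C.

Given an interpretation K, we may represent the elements of K(B⊔C) by pairs (x,y), with x a tuple from B and y a tuple from C. The elements represented with a fixed x form a *column*, and those represented with a fixed y form a *row*. We choose one m that works for the translations of equality, of the basic relations, and of the pairing relation used below. Each translation is taken to include the domain conditions.

**6.1** For every K and every number L there is a number M with the following property. For each B, the structures K(B⊔C) whose columns all have at most L elements fall into at most M isomorphism types. The same holds for rows, with B and C exchanged.

*Proof*: Consider the relation between y and y′ which says that (x,y) and (x,y′) represent the same element. It depends on x only through m truth values. So there are at most $2^m$ such relations, each with at most L classes.

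Hence there are $y_1,\dots,y_s$, with $s=2^mL$, such that every element is represented by some $(x,y_i)$. The structure is determined up to isomorphism by B and by the truth values of the finitely many Ψ's at tuples of the $y_i$. ■

**6.2** There is no separating interpretation of T in Q.

*Proof*: Let V be the theory of structures B⊔C where B ⊨ Q and C is a non-empty set. By 3.2, V ≼ Q. So it suffices to show that no interpretation K of T in V is separating.

Let C be finite. Let the column at $x_0$ have the largest size, n. The statement that (u,v) is the pair of $(x_0,y)$ and $(x_0,y')$ has the form

$$\bigvee_{t<m}\big(\Phi_t(x_0,x_0,u)\ \&\ \Psi_t(y,y',v)\big).$$

For each t choose, if possible, $u_t$ with $\Phi_t(x_0,x_0,u_t)$. All n² pairs formed from our column then lie in the columns at the $u_t$. So n² ≤ mn, and n ≤ m.

By 6.1, the structures K(ℕ⊔C) with C finite have only finitely many isomorphism types. But the structures ℕ⊔C have infinitely many complete theories. ■

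The next argument is a counting version of the idea behind Pudlák's theorem that sequential theories are connected [12].

**6.3** There is no separating interpretation of AST in T.

*Proof*: Let V be the theory of structures B⊔C where each part is a model of $Q_\pi$ with a distinguished element. The sort B×C has a pairing function. It covers B⊔C, by sending (0,c) to c and (Sb,c) to b. So V ≼ T by 4.2, and it suffices to consider an interpretation K of AST in V.

Suppose some row has n distinct elements $(x_i,y_0)$ and some column has n distinct elements $(x_0,y_j)$. The statement that (u,v) is a Kuratowski pair of $(x_i,y_0)$ and $(x_0,y_j)$ has the form

$$\bigvee_{t<m}\big(\Phi_t(x_i,x_0,u)\ \&\ \Psi_t(y_0,y_j,v)\big).$$

Where possible, choose one witness u for each (t,i) and one witness v for each (t,j). This gives a grid of size at most mn by mn that represents a pair for each (i,j). These n² pairs are distinct elements.

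In a model of AST, each of the $2^{n^2}$ subsets of these elements is the extension of some set. But membership is also a disjunction of m conjunctions. So the trace of a set on the grid is determined by at most 2m²n truth values. Therefore n ≤ 2m².

Thus in each K(B⊔C), either all rows or all columns have at most 2m² elements. Let $B_k$ be ℕ with a fixed pairing function and distinguished element k. The r² structures $B_k\sqcup B_l$ with k,l < r are pairwise elementarily inequivalent. By 6.1 their images have at most 2Mr isomorphism types. Taking r > 2M shows that K is not separating. ■

For a related result about finite set theory and PA, see [4]. The trees in the next proof are a standard device for constructing back-and-forth equivalent structures.

**6.4** If U defines a linear order of its universe, there is no separating interpretation of U in AST. In particular this holds for $U=S^1_2$.

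*Proof*: Consider countable rooted trees in which all leaves have distance k from the root. The *height* of a node is k minus its distance from the root. Label the nodes with 0 and 1 so that:

- a non-leaf labelled 1 has infinitely many children of each label;
- a non-leaf labelled 0 has infinitely many children, all labelled 1.

Let $A_0$ and $A_1$ be the two such trees, indexed by the label of the root. Let $X_i$ consist of the nodes of $A_i$, as urelements, and the hereditarily finite sets over them. Equip $X_i$ with ∈, the parent relation, and a predicate for the leaves labelled 1.

A non-leaf has label 1 iff it has a child with label 0. So the labels are definable height by height, and $X_0\not\equiv X_1$ for k ≥ 1.

Both structures are models of the theory V obtained from AST by adding two predicate symbols, and V ≼ AST by 5.2. Let K interpret U in V. Let r bound the quantifier ranks of the formulas of K and of the translation of <. We take k = r+2 and show that $K(X_0)$ and $K(X_1)$ are isomorphic.

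A *j-map* is an isomorphism between finite subtrees containing the roots, in the same tree or in different trees, that preserves labels at heights ≤ j. It extends canonically to the hereditarily finite sets over its domain.

*Claim 1: For j ≥ 1, a j-map extends to a (j−1)-map on any larger finite subtree.*

Add the new nodes from the root downwards. Send each to an unused child of its parent's image, with the same label if possible. A new node labelled 1 always keeps its label. A new node labelled 0 fails to do so only if its parent has label 1 and is sent to a node labelled 0. Such a parent belongs to the original domain and has height greater than j. The new node therefore has height at least j. This proves the claim.

By the usual back-and-forth induction, j-maps preserve formulas of quantifier rank at most j.

*Claim 2: If f is an r-map within one tree, and x is a tuple in the domain of K on which f is defined, then x and fx represent the same element.*

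Let R be the subtree on which f is defined. Choose an automorphism g of the labelled tree such that gR meets R∪fR only in the root. The union of $fg^{-1}\colon gR\to fR$ with its inverse is an r-map that exchanges gx and fx. So gx < fx iff fx < gx, and by linearity gx and fx represent the same element. The same argument, with the identity in place of f, applies to gx and x. This proves the claim.

The map taking the root of $A_0$ to the root of $A_1$ is an (r+1)-map. By Claim 1, any finitely many tuples from $X_0$ lie in the domain of some r-map f into $X_1$.

Send the element represented by x to the element represented by fx. By Claim 2 this does not depend on f. The resulting map preserves and reflects equality and the basic relations, and it is onto by symmetry. ■

## 7. The Classification

A definitional equivalence preserves the universe of a model and its automorphisms. This lets us distinguish theories within one bi-interpretability class.

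**7.1** (a) AST and AST+EXT are not definitionally equivalent.

(b) Q is not definitionally equivalent to TC or to QT⁺. Indeed, no bi-interpretation between Q and either theory is one-dimensional.

(c) TC and QT⁺ are not definitionally equivalent.

*Proof*: (a) Generate a set inductively by forming (s,i) for every finite set s of earlier objects and every i ∈ {0,1}. Let the members of (s,i) be those of s. This is a model of AST. The recursion g(s,i) = (g[s],1−i) defines an automorphism with no fixed point. In a model of AST+EXT, every automorphism fixes the empty set.

(b) Use the construction of 3.1 with N = ℕ, A = ℕ⊔C for an infinite set C, and $E_0$ empty. Every permutation of C, extended by the identity, is an automorphism.

An injection that commutes with these permutations must fix C pointwise. For the image of c ∈ C is either c or a point outside C, and in the latter case all of C would have the same image. But in TC and in QT⁺, the maps x ↦ ax and x ↦ bx are definable injections with disjoint ranges. So neither theory has a definable model on this universe.

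The universe of a one-dimensional interpretation in this model consists either of a copy of C together with fixed points, or of fixed points alone. The first case has just been excluded. In the second case a non-trivial automorphism acts trivially on the interpreted model, which cannot happen in a bi-interpretation.

(c) Let Γ be the countable random graph. On Γ⊔{0,1}, put α∘β = 1 if α and β are adjacent vertices, and α∘β = 0 otherwise. This operation is associative, since every product of three factors is 0.

Take Σ⁺, W and W′ from 3.3, with N = ℕ, and let

Y = Σ⁺ ⊔ (W×(Γ⊔{0,1})×W′).

Let strings act on the outer coordinates, and put (ξ,α,η)(ξ′,β,η′) = (ξ,α∘β,η′). This gives a model of QT⁺. A permutation of Γ, acting on the middle coordinate, is an automorphism exactly when it preserves adjacency.

It therefore suffices to show that every TC-structure on Y that is invariant under Aut(Γ) is invariant under all permutations of Γ. Fix such a structure. From now on products refer to it.

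Write the elements that involve a vertex v as $x_v$, with x ∈ W×W′, and call the remaining elements *pure*. The constants are pure. A product can involve only a vertex occurring in one of its factors, since the stabilizer of finitely many vertices fixes no other vertex. If the two factors together involve at most one vertex, the required invariance follows from vertex transitivity. So consider $x_vy_u$ with u ≠ v.

This product is not pure. If it were, it would equal $x_{v'}y_{u'}$ for new vertices v′, u′ with the same adjacency as v, u. The witness given by the Editor Axiom would then involve both v′ and u, or both v and u′. No element involves two vertices.

By left–right symmetry, assume $x_vy_u=z_v$. Choose a new vertex u′ related to v as u is. Then $x_vy_u=x_vy_{u'}$. After exchanging u and u′ if necessary, the Editor Axiom gives a witness, which must involve u, satisfying

$$x_vw_u=x_v,\qquad w_uy_{u'}=y_u.$$

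Let t ≠ v be any vertex. Choose s ∉ {v,t} that is related to v as u is, and related to t as u is to u′. By the homogeneity of Γ,

$$x_vy_t=(x_vw_s)y_t=x_v(w_sy_t)=x_vy_s=z_v.$$

By vertex transitivity, this holds for all distinct v and t. So the product does not depend on adjacency, as required. ■

Assign *level* 0 to $S^1_2$, level 1 to AST and AST+EXT, level 2 to T, and level 3 to Q, TC and QT⁺.

**WEAK ESSENTIALLY UNDECIDABLE THEORIES: CLASSIFICATION THEOREM.** Let U and V be among these seven theories.

(a) V is bi-interpretable with a finite extension of U iff V is a sentential retract of U iff the level of V is at most the level of U.

(b) U and V are bi-interpretable iff they are sententially congruent iff they have the same level.

(c) T is definitionally equivalent to $Q_\pi$. No two of the seven theories are definitionally equivalent.

(d) If U has level i ≥ 1, then the finitely axiomatized theories bi-interpretable with finite extensions of U are exactly the members of $\mathcal C_i$. Among finitely axiomatized theories, this property determines U up to bi-interpretability.

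*Proof*: Theories of the same level are bi-interpretable by 3.4 and 5.2. By 3.2, 4.2, 5.2 and the remark closing §5, we have V ≼ U whenever the level of V is at most that of U. In that case V is also a sentential retract of U: if V ≅ U+φ, extend the interpretation of V to the models of U+¬φ by any interpretation of V in U.

Suppose the level of V exceeds that of U. A separating interpretation of U in V would compose with those just obtained to contradict 6.2, 6.3 or 6.4. This proves (a) and (b).

Part (c) follows from (b), 4.2(b) and 7.1. Part (d) follows from 2.2, 3.2, 3.4, 4.2(a) and 5.2. ■

## REFERENCES

[1] Damnjanovic, Z.: "Mutual interpretability of Robinson arithmetic and adjunctive set theory with extensionality", *Bulletin of Symbolic Logic* 23 (2017). arXiv:1707.03531.

[2] Damnjanovic, Z.: "Mutual interpretability of weak essentially undecidable theories", *Journal of Symbolic Logic* 87, 1374–1395 (2022). arXiv:2104.07202.

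[3] Damnjanovic, Z.: "Tree theory: interpretability between weak first-order theories of trees", *Bulletin of Symbolic Logic* 29, 465–502 (2023).

[4] Enayat, A., Schmerl, J. and Visser, A.: "ω-models of finite set theory", in *Set Theory, Arithmetic, and Foundations of Mathematics*, Lecture Notes in Logic 36 (2011).

[5] Friedman, H. and Visser, A.: "When bi-interpretability implies synonymy", arXiv:2506.01028 (2025).

[6] Hájek, P. and Pudlák, P.: *Metamathematics of First-Order Arithmetic*, Springer (1993).

[7] Kristiansen, L. and Murwanashyaka, J.: "On interpretability between some weak essentially undecidable theories", in *Beyond the Horizon of Computability*, LNCS 12098, 63–74 (2020).

[8] Kristiansen, L. and Murwanashyaka, J.: "Notes on interpretability between weak first-order theories: theories of sequences", arXiv:2402.14286 (2024).

[9] McKnight, J. D. and Storey, A. J.: "Equidivisible semigroups", *Journal of Algebra* 12, 24–48 (1969).

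[10] Murwanashyaka, J.: "A non-sequential arithmetical theory with pairing", arXiv:2509.15191 (2025).

[11] Peretyat'kin, M. G.: "Virtual algebraic isomorphisms between predicate calculi of finite rich signatures", *Algebra i Logika* 60, 587–611 (2021).

[12] Pudlák, P.: "Some prime elements in the lattice of interpretability types", *Transactions of the American Mathematical Society* 280, 255–275 (1983).

[13] Sifnaios, P.: "Weak essentially undecidable theories of hereditarily finite multisets", arXiv:2607.11367 (2026).

[14] Tarski, A., Mostowski, A. and Robinson, R. M.: *Undecidable Theories*, North-Holland (1953).

[15] Visser, A.: "Growing commas. A study of sequentiality and concatenation", *Notre Dame Journal of Formal Logic* 50, 61–85 (2009).

[16] Visser, A.: "On Q", *Soft Computing* 21, 39–56 (2017).
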